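\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\vv{\mathbf v}
\newcommand\nn{\boldsymbol\nu}
\newcommand\xx{\boldsymbol\xi}
\newcommand\HH{\mathcal H}
\newcommand\NN{\mathcal N}
\newcommand\Eul{(\mathcal E^c)}
\newcommand\Flu{(\mathcal F)}
\newcommand\Abs{(\mathcal A)}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\re{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Nonlinear sound and non--locally reacting surfaces]{Nonlinear sound and non--locally reacting surfaces: exponential lifespan without geometric control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L72, 35Q31, 35R35, 47D06, 74F10, 76Q05}
\keywords{Compressible Euler equations, acoustic boundary conditions, logarithmic decay, lifespan, Bruno condition}

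\begin{abstract}
We study an irrotational compressible Euler flow in a cavity whose wall contains an elastic membrane, damped on an arbitrarily small open set. The linearization is the wave equation with acoustic boundary conditions, for which only logarithmic decay is available in general. We prove that in every smooth cavity a band--limited load of amplitude $\eps$ produces a shock--free motion up to time $\exp(\eps^{-\alpha})$, and that the linear model describes it throughout with error $O(\eps^2)$. If the linear decay rate $d$ satisfies $\int^\infty d(t)\,dt/t<\infty$, small analytic loads produce global solutions. Both results follow from a lifespan law for abstract quasilinear equations, which is optimal in that class. Finally, in every cavity, each finite energy solution of the linear model is a limit, uniform for all positive times, of rescaled global classical solutions.
\end{abstract}
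\maketitle

\section{Introduction and main results}
\subsection{Presentation of the problem and literature overview}
We ask for how long the linear theory of sound in a cavity with a flexible wall describes the true motion of the fluid. Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outward normal $\nn$. The boundary is the disjoint union of two compact sets, a rigid part $\Gamma_0$, possibly empty, and a membrane $\Gamma_1$. The coefficients of the membrane satisfy
\begin{itemize}
\item[(A)] $\mu,\sigma,\delta,\kappa\in C^\infty(\Gamma_1)$, $\mu,\sigma>0$, $\delta,\kappa\ge0$, $\delta\not\equiv0$, and $\kappa$ does not vanish identically on any component of $\Gamma_1$.
\end{itemize}
We write $Lv=-\Div_\Gamma(\sigma\nabla_\Gamma v)+\kappa v$ and fix constants $\rho_0,B>0$. The \emph{linear model}, with a load $f$ on the membrane, is
$$\Eul\qquad\begin{cases}
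p_t+B\Div\vv=0,\quad \rho_0\vv_t+\nabla p=0&\text{in }\Omega,\\
\mu v_{tt}+Lv+\delta v_t+p=f&\text{on }\Gamma_1,\\
\vv\cdot\nn=0\ \text{ on }\Gamma_0,\qquad\vv\cdot\nn=-v_t&\text{on }\Gamma_1,\\
\int_\Omega p=B\int_{\Gamma_1}v.
\end{cases}$$
Here $p$ is the excess pressure, the velocity $\vv$ is a gradient, and $v$ is the inward displacement of the membrane.

In the \emph{nonlinear model} the wall really moves. Let $\pi$ be the nearest point projection on $\Gamma_1$, let $\chi$ be a cut--off supported in a collar of $\Gamma_1$ and equal to $1$ near $\Gamma_1$, and set
$$\Theta v=-\chi\,(v\nn)\circ\pi,\qquad\Phi(t,x)=x+\Theta v(t,x),\qquad\Omega(t)=\Phi(t,\Omega).$$
The pressure law $P(\rho)$ is real analytic near $\rho_0$, with $\rho_0P'(\rho_0)=B$. Let $\Pi(h)=P(\rho)-P(\rho_0)$ be the excess pressure as a function of the enthalpy $h=\int_{\rho_0}^\rho P'(s)\,ds/s$, so that $\Pi'(h)=\rho$. For the velocity $-\nabla\phi$, the isentropic Euler equations coupled with the membrane read
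$$\Flu\qquad\begin{cases}
\rho_t=\Div(\rho\nabla\phi),\quad\rho=\Pi'(h),\quad h=\phi_t-\frac12|\nabla\phi|^2&\text{in }\Omega(t),\\
-\nabla\phi\cdot\mathbf n=\mathsf w&\text{on }\partial\Omega(t),\\
\mu v_{tt}+Lv+\delta v_t+j\,\Pi(h)\circ\Phi=f&\text{on }\Gamma_1.
\end{cases}$$
Here $\mathbf n$ and $\mathsf w$ are the outward normal and the normal speed of $\partial\Omega(t)$. The factor $j=\det(I-v\,d\nn)$ converts pressure into force along $\nn$ per unit reference area.

Acoustic boundary conditions go back to Morse and Ingard \cite{MI} and to Beale and Rosencrans \cite{BR,Be}. For non--locally reacting surfaces, the linear theory was developed by Mugnolo and Vitillaro \cite{MV}. Vitillaro \cite{V} proved that $\Eul$ is well posed and equivalent to the Lagrangian and potential formulations, which gives a rigorous derivation of acoustic boundary conditions from the \emph{linearized} equations of the fluid. Our aim is to derive them from the nonlinear ones. Inviscid fluids bounded by elastic walls have been studied locally in time, see \cite{KT} for the incompressible case and \cite{KNT} for the compressible one.

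The obstacle is the formation of shocks. A plane sound wave of amplitude $\eps$ breaks at time $O(1/\eps)$ \cite{Lax}, and this is also the time reached by the usual energy method. Friction in the wall acts against this, but very weakly. When rays can avoid the damping, the general linear results give only the decay rate $1/\log t$, with loss of a derivative \cite{Le,LR,Bu,Buf}.

As far as we know, earlier nonlinear stability results that tolerate trapped rays need a linear decay which is integrable in time. We refer to Metcalfe and Sogge \cite{MS} for quasilinear equations and to Joly and Laurent \cite{JL} for damped semilinear ones. In the opposite direction, Kehle and Moschidis \cite{KM} proved that stable trapping can inflate the Sobolev norms of small quasilinear waves. We show that, for sources which are analytic in time, logarithmic decay is the borderline for global existence, and that it already gives an exponentially long lifespan.

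\subsection{Main results I: the fluid--membrane system}
Fix an integer $m\ge3$. For $0\le s\le m$ let
\begin{gather*}
\HH_s=H^s(\Omega)\times\nabla H^{s+1}(\Omega)\times H^{s+1}(\Gamma_1)\times H^s(\Gamma_1),\\
X_s=\Big\{(p,\vv,v,z)\in\HH_s:\ \int_\Omega p=B\int_{\Gamma_1}v\Big\},
\end{gather*}
with norm $\|\cdot\|_s$. For simply connected $\Omega$, $X_0$ is the energy space of \cite{V}. The unforced problem $\Eul$ for $(p,\vv,v,v_t)$ defines a contraction semigroup $S(t)=e^{-tA}$ on $X_0$, with $A$ invertible. Its \emph{decay rate} is the nonincreasing function
\begin{equation}\label{d}
d(t)=\|S(t)A^{-1}\|_{\mathcal L(X_0)}.
\end{equation}

A motion of $\Flu$ is described on the fixed domain by $u=\phi\circ\Phi$ and $U=(\rho_0u_t,-\nabla u,v,v_t)$. By a \emph{solution} we mean a real one with $U$ of class $C^1$ in $\HH_m$. Such solutions are classical, since $u$ and $v$ are $C^2$. A solution \emph{starts from rest} if $\|U(t)\|_m\to0$ as $t\to-\infty$ and $\int_{-\infty}^0\|U'\|_m<\infty$.

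Given $\Lambda\ge1$, a function $f$ with values in a Banach space is \emph{$\Lambda$--band--limited} if
$$\|\partial_t^kf(t)\|\le C\Lambda^k(1+|t|)^{-3}\qquad\text{for all }t\in\R,\ k\ge0.$$
This holds for every Schwartz function whose Fourier transform has compact support in $(-\Lambda,\Lambda)$. If $f$ is holomorphic in the strip $|\operatorname{Im}t|<R$, we let $\|f\|_{(R)}$ be the supremum of $(1+|\re t|)^3\|f(t)\|$ on the strip. Loads are real for real $t$ and take values in $H^m(\Gamma_1)$.

\begin{thm}[\bf Exponential lifespan in every cavity]\label{T1}
There is $\alpha>0$, depending only on the cavity and its coefficients, with the following property. Let $f$ be $\Lambda$--band--limited and let $\eps>0$ be small. Then $\Flu$ with load $\eps f$ has a unique solution starting from rest on
$$-\infty<t\le\exp(\eps^{-\alpha/\Lambda}).$$
On this interval $U=\sum_{n\ge1}\eps^nU_n$, with uniform convergence in $\HH_m$. The $U_n$ do not depend on $\eps$, and $U_1$ solves $\Eul$ with load $f$. For every $l\ge1$ there is $C_l$, independent of $t$ and $\eps$, such that
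$$\Big\|U(t)-\sum_{n<l}\eps^nU_n(t)\Big\|_m\le C_l\eps^l.$$
\end{thm}

\begin{thm}[\bf Global existence]\label{T2}
Assume that
\begin{equation}\label{dini}
\int_1^\infty d(t)\,\frac{dt}t<\infty,
\end{equation}
and let $R>0$. If $\|f\|_{(R)}$ is small, then $\Flu$ has a unique solution on $\R$ starting from rest. It satisfies $\|U(t)\|_m\to0$ as $t\to+\infty$, and
$$\sup_{t\in\R}\|U(t)-U_{\rm lin}(t)\|_m\le C\|f\|_{(R)}^2,$$
where $U_{\rm lin}$ is the solution of $\Eul$ starting from rest.

Condition \eqref{dini} holds if $M(\lambda)=2+\sup_{|\xi|\le\lambda}\|(i\xi+A)^{-1}\|$ satisfies
\begin{equation}\label{bruno}
\int_1^\infty\frac{\log M(\lambda)}{\lambda^2}\,d\lambda<\infty.
\end{equation}
This is the case, whatever the shape of $\Omega$, when $\Gamma_0=\emptyset$ and $\delta>0$ on $\Gamma$.
\end{thm}

The next result concerns free motions. It needs neither \eqref{dini} nor any regularity of the linear solution.

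\begin{thm}[\bf Derivation of $\Eul$ for all times]\label{T3}
Let $U_0\in X_0$ be real and $f=0$. For small $\eps>0$ there are solutions $U^\eps$ of $\Flu$ on $[0,\infty)$, each decaying exponentially in $\HH_m$, such that
$$\lim_{\eps\to0}\ \sup_{t\ge0}\|\eps^{-1}U^\eps(t)-S(t)U_0\|_0=0.$$
\end{thm}

\subsection{Main results II: the lifespan law}
Theorems \ref{T1} and \ref{T2} come from a general result on the \emph{abstract model}
$$\Abs\qquad V'+A\big(V+\NN(V)\big)=F,$$
in which the nonlinearity has the same order as the linear part. Here $m\ge1$ and $X_m\hookrightarrow\dots\hookrightarrow X_0$ are any complex Banach spaces. We assume:
\begin{itemize}
\item[(H1)] $-A$ generates a contraction semigroup $S(t)$ on $X_0$, $A$ is invertible, $A^{-1}\in\mathcal L(X_s;X_{s+1})$ for $0\le s<m$, and the function \eqref{d} tends to $0$;
\item[(H2)] $\NN$ maps a neighbourhood of $0$ in $X_m$ holomorphically into $X_m$, $\NN(0)=0$, and $\|\NN'(V)H\|_s\le C\|V\|_m\|H\|_s$ for $H\in X_m$ and $0\le s\le m$.
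\end{itemize}
Sources take values in $X_m$. Solutions are of class $C^1$ in $X_m$, with $V+\NN(V)\in D(A)$, and starting from rest has the same meaning as above.

\begin{thm}[\bf The lifespan law]\label{T4}
Let {\rm(H1)} and {\rm(H2)} hold.
\begin{itemize}
\item[i)] Let $F$ be $\Lambda$--band--limited. There is $c>0$ such that $\Abs$ with source $\eps F$ has a solution starting from rest on $(-\infty,T]$ whenever $T\ge1$ and
\begin{equation}\label{law}
2\Lambda\int_1^Td(t)\,\frac{dt}t\le\log\frac c{|\eps|}.
\end{equation}
It is a uniformly convergent series $\sum_{n\ge1}\eps^nV_n$ in $X_m$. Moreover $\sum_{n\ge l}|\eps|^n\|V_n(t)\|_m\le C_l|\eps|^l$ for $t\le T$, with $V_n$ and $C_l$ independent of $\eps$ and $T$.
\item[ii)] Let \eqref{dini} hold and $R>0$. If $\|F\|_{(R)}$ is small, then $\Abs$ has a solution on $\R$ starting from rest. It tends to $0$ in $X_m$ as $t\to+\infty$, and differs from the solution with $\NN=0$ by at most $C\|F\|_{(R)}^2$ in $X_m$, uniformly in $t$.
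\end{itemize}
\end{thm}

\begin{thm}[\bf Optimality]\label{T5}
Let $1\ge\gamma_1\ge\gamma_2\ge\dots$ be positive. Let $X_s$ be the space of functions in $H^s(\R/2\pi\mathbb Z)$ containing only the modes $e^{inx}$, $n\ge1$, and let $Ae^{inx}=(in+\gamma_n)e^{inx}$. Let $\varphi\ge0$ be a nonzero Schwartz function with spectrum in $(-1,1)$. The equation
$$V_t+AV+i(V^2)_x=\eps\varphi(t)e^{i(x-t)},\qquad\eps>0,$$
has the form $\Abs$, with {\rm(H1)} and {\rm(H2)}. If it has a solution starting from rest on $(-\infty,T]$, $T\ge1$, then
$$\int_1^Td(t)\,\frac{dt}t\le4\log\frac1\eps+C.$$
In particular, when \eqref{dini} fails there is no global solution for any $\eps>0$. For $\gamma_n=e^{-n}$ one has $d(t)\asymp1/\log(2+t)$ and $T\le\exp(C\eps^{-C})$.
\end{thm}

\begin{rem}
Theorem \ref{T4} applies equally to
$$u_{tt}-\Delta u+u+a(x)u_t=Q(u,u_t,\nabla u,\nabla u_t,\nabla^2u)+f$$
on a closed connected manifold of dimension $n$, with $Q$ analytic and at least quadratic. One takes $X_s=H^{s+1}\times H^s$, $m>n/2+2$ and $\NN=-A^{-1}(0,Q)$. By \cite{Le,Bu}, every smooth $a\ge0$ with $a\not\equiv0$ gives the exponential lifespan.
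\end{rem}

\begin{rem}
Our sources are analytic in time, although neither the cavity nor the coefficients need be analytic. We make no claim for arbitrary Sobolev data or for flows with vorticity. Theorem \ref{T5} proves optimality within the class $\Abs$. We do not prove that solutions of $\Flu$ break down.
\end{rem}

Some ideas in the proofs have well known ancestors. Condition \eqref{bruno} has the form of Bruno's condition on small divisors \cite{Br}, and the lifetimes of the modes play the role of the inverse divisors. A radius of analyticity that decreases at a rate dictated by the solution was used by Chemin \cite{Ch}. Theorem \ref{T3} uses Poincar\'e's series for invariant manifolds, see \cite{CFL}. The positivity argument for Theorem \ref{T5} is in the spirit of \cite{Mo}. The main new point is the choice of the weights \eqref{omega}, which pays for the long life of the high modes with a loss of radius controlled by the integral in \eqref{law}.

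\medskip\noindent{\bf Organization of the paper.} Section \ref{S2} fixes the notation and lists the quoted results. Sections \ref{S3}, \ref{S4} and \ref{S5} treat the abstract, the linear and the nonlinear model, in this order.

\section{Notation and preliminaries}\label{S2}
\subsection{Notation}
Function spaces are complex. We write $\|\cdot\|_\Omega$, $\|\cdot\|_\Gamma$ for $L^2$ norms and $\|\cdot\|_{s,\Omega}$, $\|\cdot\|_{s,\Gamma}$ for $H^s$ norms. Functions on $\Gamma_1$ are extended by zero to $\Gamma_0$. The positive constants $c,C$ may change from line to line. On $\HH_0$ we use the energy norm
$$\|(p,\vv,v,z)\|_0^2=\int_\Omega\big(B^{-1}|p|^2+\rho_0|\vv|^2\big)+\int_{\Gamma_1}\big(\sigma|\nabla_\Gamma v|^2+\kappa|v|^2+\mu|z|^2\big).$$

\subsection{Operators on $\Omega$ and $\Gamma_1$}\label{S22}
By (A), $L:H^{s+1}(\Gamma_1)\to H^{s-1}(\Gamma_1)$ is an isomorphism. The orthogonal projection $\mathbb Q$ onto gradients is bounded on $H^s(\Omega)^3$ for $s\ge0$. For integers $s\ge0$, $\Theta$ is bounded from $H^s(\Gamma_1)$ to $H^s(\Omega)^3$. Its $L^2$ transpose $\Theta^*$ is a weighted integration along normals, so it is bounded in the opposite direction.

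For a matrix field $\mathbf D$ define $\Theta^\sharp\mathbf D$ by $\langle\Theta^\sharp\mathbf D,\psi\rangle=\int_\Omega\mathbf D:\nabla\Theta\psi$. Then $\Theta^\sharp$ is bounded from $H^s(\Omega)$ to $H^{s-1}(\Gamma_1)$ for integers $s\ge0$. This is clear for $s=0$, while for $s\ge1$ we have $\Theta^\sharp\mathbf D=-\Theta^*\Div\mathbf D-\nn\cdot\mathbf D\nn$.

\subsection{Quoted results}
\begin{itemize}
\item[(R1)] \cite[Theorem 1.5]{BD} Let $-A$ generate a bounded semigroup and have no spectrum on $i\R$. Then $d(t)\le C/M_{\log}^{-1}(t/C)$ for large $t$, where $M_{\log}(\lambda)=M(\lambda)[\log(1+M(\lambda))+\log(1+\lambda)]$.
\item[(R2)] (Keldysh, see \cite[Chapter V, Theorem 8.1]{GK}.) Let $H$ be an injective self--adjoint operator in a Schatten class of finite order, and let $K$ be compact with $I+K$ invertible. Then the root vectors of $H(I+K)$ span a dense subspace.
\item[(R3)] \cite[Lemma 1.1]{FI} Let $O$ be a smooth bounded domain and $O'\Subset O$ a nonempty open set. There is a smooth function on $\overline O$ which is positive in $O$, vanishes on $\partial O$, and has all its critical points in $O'$.
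\end{itemize}

\section{The abstract model}\label{S3}
\subsection{Preliminaries}
Assume (H1) and (H2). Cauchy's estimates for $V\mapsto\NN'(V)V_1$ show that $\NN(V)=\sum_{k\ge2}\NN_k(V,\dots,V)$ near $0$, with symmetric multilinear maps such that
$$\|\NN_k(V_1,\dots,V_k)\|_s\le C^k\|V_1\|_s\|V_2\|_m\cdots\|V_k\|_m,\qquad0\le s\le m.$$
For a smooth function $V(t)$ and $\lambda\ge1$ we introduce the functions of $t$
$$|V|_{s,\lambda}(t)=\sup_{k\ge0}\lambda^{-k}\|\partial_t^kV(t)\|_s,\qquad[V]_\lambda=\sum_{s=0}^m\lambda^{m-s}|V|_{s,\lambda}.$$
Clearly $|V'|_{s,\lambda}\le\lambda|V|_{s,\lambda}$. If $[V]_\lambda$ is locally bounded, Taylor's formula gives
\begin{equation}\label{tay}
[V]_\lambda(t+\xi)\le e^{\lambda|\xi|}[V]_\lambda(t),
\end{equation}
so $[V]_\lambda$ is continuous. We also have
\begin{equation}\label{prod}
[\NN_k(V_1,\dots,V_k)]_{\lambda_1+\dots+\lambda_k}\le C^k[V_1]_{\lambda_1}\cdots[V_k]_{\lambda_k}.
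\end{equation}
Indeed, by symmetry we may suppose that $\lambda_1$ is the largest. Leibniz' rule and the multinomial theorem give
$$|\NN_k(V_1,\dots,V_k)|_{s,\lambda_1+\dots+\lambda_k}\le C^k|V_1|_{s,\lambda_1}\prod_{i\ge2}|V_i|_{m,\lambda_i},$$
and it remains to use $(\lambda_1+\dots+\lambda_k)^{m-s}\le k^m\lambda_1^{m-s}$.

\subsection{The linear estimates}
The function $d$ is continuous and tends to $0$, so we can set
$$\mathsf T(\lambda)=\min\{t\ge1:\ 2\lambda d(t)\le1\}.$$

\begin{lem}\label{L31}
Let $[F]_\lambda$ and $[N]_\lambda$ be locally bounded and $O(|t|^{-3})$ as $t\to-\infty$. Then $V'+A(V+N)=F$ has a solution for which $[V]_\lambda$ is locally bounded and $O(t^{-2})$ as $t\to-\infty$. With $C$ independent of $\lambda$,
\begin{align}
[V]_\lambda(t)&\le C\Big([F]_\lambda(t)+[N]_\lambda(t)+\int_{-\infty}^t\big([F]_\lambda+\lambda[N]_\lambda\big)\Big),\label{lin1}\\
\int_{-\infty}^t[V]_\lambda&\le C\,\mathsf T(\lambda)\int_{-\infty}^t\big([F]_\lambda+\lambda[N]_\lambda\big).\label{lin2}
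\end{align}
\end{lem}
\begin{proof}
We write $|\cdot|_s$ for $|\cdot|_{s,\lambda}$. Set
$$H=F+N',\qquad W(t)=\int_0^\infty S(\xi)H(t-\xi)\,d\xi,\qquad V=W-N.$$
Then $W'+AW=H$, so $V$ is a solution. Differentiating under the integral gives $|W|_0(t)\le\int_{-\infty}^t|H|_0$. From $W=A^{-1}(H-W')$ we get $|W|_{s+1}\le C(|F|_s+\lambda|N|_s+\lambda|W|_s)$. Hence
\begin{equation}\label{ell}
[V]_\lambda\le C\big(\lambda^m|W|_0+[F]_\lambda+[N]_\lambda\big),
\end{equation}
and \eqref{lin1} follows. Next, with $\tau=\mathsf T(\lambda)$,
$$W(t)=S(\tau)A^{-1}(H-W')(t-\tau)+\int_{t-\tau}^tS(t-\xi)H(\xi)\,d\xi.$$
The same identity holds for all time derivatives. Since $d(\tau)\le1/(2\lambda)$,
$$|W|_0(t)\le\tfrac12|W|_0(t-\tau)+\tfrac12|H|_0(t-\tau)+\int_{t-\tau}^t|H|_0.$$
We integrate from $-\infty$ and absorb the first term, which is finite. This gives $\int_{-\infty}^t|W|_0\le3\tau\int_{-\infty}^t|H|_0$. With \eqref{ell} we obtain \eqref{lin2}.
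\end{proof}

\subsection{The main estimate}
Fix $\Lambda\ge1$ and $T\in[1,\infty]$. If $T=\infty$, assume \eqref{dini}. For $n\ge1$ set
\begin{equation}\label{omega}
\omega_n=\int_1^T\min\{1,2n\Lambda d(t)\}\,\frac{dt}t,\qquad\tau_n=\min\{\mathsf T(n\Lambda),T\}.
\end{equation}
The minimum under the integral is nondecreasing and subadditive in $n$. It equals $1$ for $t<\tau_n$ and $2n\Lambda d(t)$ for $\tau_n<t<T$. Therefore $\omega_n$ is nondecreasing and
\begin{gather}
\log\tau_n\le\omega_n,\qquad n\omega_1-\omega_n\le n\log\tau_n,\label{w1}\\
\omega_{n+l}\le\omega_n+\omega_l-\log\tau_l\qquad\text{for }l\le n.\label{w2}
\end{gather}
For \eqref{w2}, note that the three minima involved all equal $1$ when $t<\tau_l$.

Consider sources $F_n$ with $[F_n]_{n\Lambda}(t)\le b_n(1+|t|)^{-3}$. Using \eqref{prod} and Lemma \ref{L31} with $\lambda=n\Lambda$, we define $V_n$ on $\R$ recursively by
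\begin{equation}\label{rec}
V_n'+A(V_n+N_n)=F_n,\qquad N_n=\sum_{k=2}^n\ \sum_{n_1+\dots+n_k=n}\NN_k(V_{n_1},\dots,V_{n_k}).
\end{equation}
Let $a_n=[V_n]_{n\Lambda}$ and $g_n=[N_n]_{n\Lambda}$. Let $\varpi(t)=(1+|t|)^{-2}$ for $t\le0$ and $\varpi(t)=1$ for $t\ge0$.

\begin{prop}\label{P32}
There are $c,C>0$, depending on $\Lambda$ but not on $T$, with the following property. If $0<\eta\le1$ and
$$\mathsf b:=\sum_{n\ge1}n\,b_ne^{\omega_n+2\eta n}\le c\,\eta,$$
then
\begin{equation}\label{main}
\sum_{n\ge1}e^{\omega_n+\eta n}a_n(t)\le C\mathsf b\,\varpi(t)\quad(t\le T),\qquad\int_{-\infty}^T\sum_{n\ge1}e^{\eta n}a_n\le C\mathsf b.
\end{equation}
Moreover $V=\sum V_n$ solves $\Abs$ with $F=\sum F_n$ for $t\le T$, and starts from rest.
\end{prop}
\begin{proof}
Fix $J$. In Steps 1--4 all sums run over $n\le J$, and no constant depends on $J$ or $T$.

\noindent{\bf Step 1. The radius.} For a function $r(t)$ set $e_n=\exp(\omega_n+nr)$ and
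$$x_n=e_na_n,\qquad y_n=e_ng_n,\qquad z_n(t)=e_n(t)\int_{-\infty}^tg_n,\qquad\beta=\sum_n\frac{x_n}{\tau_n}.$$
Write $\mathsf x_i=\sum n^ix_n$, and define $\mathsf y_i$, $\mathsf z_i$ in the same way. We choose $r$ as the solution of
$$r'=-K\beta,\qquad r(-\infty)=2\eta,$$
with $K>0$ fixed in Step 2. It exists because the $a_n$ are continuous and integrable at $-\infty$, and $\beta$ is a smooth increasing function of $r$. It is nonincreasing. We work on an interval $(-\infty,t_*]$, $t_*\le T$, on which
\begin{equation}\label{boot}
\beta\le c_0,\qquad\int_{-\infty}^{t_*}\beta\le1,
\end{equation}
where $c_0$ is a small constant. This holds when $t_*$ is sufficiently negative.

\noindent{\bf Step 2. The nonlinear terms.} In a term of $N_n$ let $n_1$ be a largest index. Adding the other indices one at a time and using \eqref{w2}, we get
$$e_n\le e_{n_1}\prod_{i\ge2}\frac{e_{n_i}}{\tau_{n_i}}.$$
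There are $k$ possible positions for the largest index, and $n\le kn_1$. So \eqref{prod} gives, for $i=0,1$ and $c_0$ small,
$$\mathsf y_i\le\sum_{k\ge2}k^2C^k\beta^{k-1}\mathsf x_i\le C_1\beta\,\mathsf x_i.$$
By \eqref{lin1} and $r\le2\eta$ we have $\mathsf x_i\le C_2(\mathsf b\varpi+\mathsf y_i+\mathsf z_{i+1})$. We require $2C_1C_2c_0\le1$ and set $K=4C_1C_2$. Then
\begin{equation}\label{xy}
\mathsf x_0\le2C_2(\mathsf b\varpi+\mathsf z_1),\qquad2\mathsf y_1\le K\beta(\mathsf b\varpi+\mathsf z_2).
\end{equation}

\noindent{\bf Step 3. The pointwise bound.} Since $z_n'=y_n-Kn\beta z_n$, the second inequality in \eqref{xy} gives
$$\mathsf z_1'+\mathsf y_1=2\mathsf y_1-K\beta\mathsf z_2\le K\beta\,\mathsf b\varpi.$$
We integrate, using \eqref{boot} and the fact that $\varpi$ is nondecreasing. With \eqref{xy} this yields
\begin{equation}\label{pt}
\mathsf z_1(t)+\int_{-\infty}^t\mathsf y_1\le K\mathsf b\varpi(t),\qquad\beta\le\mathsf x_0\le C\mathsf b\varpi.
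\end{equation}

\noindent{\bf Step 4. The integral bound.} The superlevel sets of $e_n$ are left half--lines. Hence \eqref{lin2} remains true with the weight $e_n$ inserted in both integrals. For the indices with $\tau_n=\mathsf T(n\Lambda)$ this gives
$$\int_{-\infty}^{t_*}\frac{x_n}{\tau_n}\le C\Big(b_ne^{\omega_n+2\eta n}+\int_{-\infty}^{t_*}ny_n\Big).$$
By \eqref{pt} these terms sum to at most $C\mathsf b$. The other indices have $\tau_n=T<\infty$. By \eqref{pt} they contribute at most $C\mathsf b\,T^{-1}\int_{-\infty}^T\varpi\le2C\mathsf b$. Thus $\int_{-\infty}^{t_*}\beta\le C\mathsf b$.

For $c$ small, this bound and \eqref{pt} improve \eqref{boot} strictly. By continuity they hold up to time $T$. Moreover $r\ge2\eta-KC\mathsf b\ge\eta$.

\noindent{\bf Step 5. Conclusion.} Letting $J\to\infty$ and using $e^{\omega_n}\ge\tau_n$, we obtain \eqref{main}. Since $\|\partial_t^kV_n\|_m\le(n\Lambda)^ka_n$, the series $\sum V_n$ converges uniformly in $X_m$ with all its derivatives, and $V$, $V'$ are $O(\varpi)$. As $\sum a_n$ is small, absolute convergence gives $\NN(V)=\sum N_n$. Since $A$ is closed, we may sum the equations \eqref{rec}.
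\end{proof}

\subsection{Main results for problem $\Abs$}
\begin{proof}[\bf Proof of Theorem \ref{T4}]
i) Let $V_n$ be given by \eqref{rec} with $F_1=F$ and $F_n=0$ for $n\ge2$. For the source $\eps F$ the terms are $\eps^nV_n$. With $\eta=1$, Proposition \ref{P32} applies for $|\eps|\le\eps_T:=ce^{-\omega_1}$, where $c$ does not depend on $T$. This inequality follows from \eqref{law}. Applying \eqref{main} with $\eps=\eps_T$, and then \eqref{w1}, we get
$$\sum_{n\ge l}|\eps|^n\|V_n(t)\|_m\le C\Big(\frac{|\eps|}{\eps_T}\Big)^le^{-\omega_l}\le C\Big(\frac{\mathsf T(l\Lambda)}c\Big)^l|\eps|^l.$$

ii) Choose a real even $\zeta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Let $k_j$ be the inverse Fourier transform of $\zeta(\cdot-j)$, and set $F_n=\sum_{|j|=n-1}k_j*F$. Then $F=\sum F_n$. Let $|j|=n-1$ and $y=R'\operatorname{sgn}j$, with $0<R'<R$. Three integrations by parts give
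$$|k_j^{(l)}(\xi+iy)|\le Ce^{-R'n}(1+l)^3n^l(1+|\xi|)^{-3},\qquad l\ge0.$$
We shift the contour of the convolution by $iy$ and let $R'\to R$. This shows that the $F_n$ are admissible with $\Lambda=2$ and
\begin{equation}\label{bn}
b_n=C\|F\|_{(R)}\,n^me^{-Rn}.
\end{equation}
Take $T=\infty$ and $\eta=\min\{1,R/4\}$. By \eqref{dini} and dominated convergence, $\omega_n/n\to0$. Hence $\mathsf b\le C\|F\|_{(R)}$, and Proposition \ref{P32} gives a global solution.

Each $a_n$ is integrable on $\R$, so it tends to $0$ by \eqref{tay}. Since $a_n\le Ce^{-\eta n}$, also $\|V(t)\|_m\to0$. Finally, the solution with source $\theta F$ is bounded and holomorphic in $\theta$ for $|\theta|\,\|F\|_{(R)}\le c$. Its derivative at $\theta=0$ is the linear solution. Cauchy's estimates give the quadratic bound.
\end{proof}

\begin{rem}
Suppose only that $d(t)\le C_*/\log(2+t)$. Splitting \eqref{omega} at $T^\theta$ gives $\omega_n\le\theta\log T+4nC_*\log(1/\theta)$ for $\Lambda=2$ and $0<\theta<1$. Take $\theta=\exp(-R/(16C_*))$ and use \eqref{bn}. Then a source with $\|F\|_{(R)}=\eps$ has lifespan at least $c\,\eps^{-1/\theta}$. The exponent $1/\theta$ grows exponentially with the width of the strip.
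\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Assumptions (H1) and (H2) hold for any $m\ge1$, with $\NN(V)=iA^{-1}\partial_x(V^2)$. Write $V=\sum c_n(t)e^{in(x-t)}$. Then
$$c_1'+\gamma_1c_1=\eps\varphi,\qquad c_n'+\gamma_nc_n=n\sum_{0<l<n}c_lc_{n-l}\quad(n\ge2),$$
and $c_n(-\infty)=0$. By induction all $c_n$ are nonnegative. Also $c_1(0)=c\,\eps$ with $c>0$, because $\varphi$ is analytic. Set
$$\theta_j=\min\{1/\gamma_{2^j},T\},\qquad t_0=0,\qquad t_{j+1}=t_j+2^{-j-1}\theta_j<T,\qquad\mu_j=c_{2^j}(t_j).$$
For $n=2^j$ and $t\ge t_j$ we have $c_n(t)\ge\mu_je^{-\gamma_n(t-t_j)}$ and $c_{2n}'+\gamma_{2n}c_{2n}\ge2nc_n^2$. Since $\gamma_{2n}\le\gamma_n\le1/(t_{j+1}-t_j)$, it follows that $\mu_{j+1}\ge e^{-2}\theta_j\mu_j^2$. With $\mathsf s=\sum_{j\ge0}2^{-j}\log\theta_j$ we get
$$\liminf_{j\to\infty}2^{-j}\log\mu_j\ge\log(c\eps)-2+\mathsf s/2.$$
The $\mu_j$ are bounded, since $V$ is bounded in $L^2$ on $[0,T]$. Thus $\mathsf s\le2\log(1/\eps)+C$.

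On the other hand,
$$d(t)=\sup_n\frac{e^{-\gamma_nt}}{|in+\gamma_n|}\le\sum_{j\ge0}2^{-j}\exp(-\gamma_{2^{j+1}}t),$$
and $\int_1^Te^{-\gamma t}\,dt/t\le1+\log\min\{1/\gamma,T\}$ for $0<\gamma\le1$. Hence $\int_1^Td(t)\,dt/t\le2+2\mathsf s$, which proves the bound. For $\gamma_n=e^{-n}$ the supremum is comparable to its value at an index $n\asymp\log(2+t)$.
\end{proof}

\section{The linear model}\label{S4}
\subsection{Preliminaries}\label{S41}
As in \cite[Section 5]{V}, let
$$A(p,\vv,v,z)=\big(B\Div\vv,\ \rho_0^{-1}\nabla p,\ -z,\ \mu^{-1}(Lv+\delta z+p)\big),$$
defined on the elements of $\HH_1$ with $\vv\cdot\nn=-z$ on $\Gamma$. Its range lies in $X_0$, and
\begin{equation}\label{diss}
\re(AU,U)_0=\int_{\Gamma_1}\delta|z|^2.
\end{equation}
The vector $\mathsf e=(1,0,-L^{-1}1,0)$ lies in the kernel of $A$ and spans the orthogonal complement of $X_0$ in $\HH_0$. So the orthogonal projection $\mathbb P$ onto $X_0$ is bounded on each $\HH_s$, and $A\mathbb P=A$. From now on $A$ also denotes the restriction to $X_0$.

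The equation $AU=F\in X_s$ is solved in three steps. The third component gives $z\in H^{s+1}$. The first is a Neumann problem for the potential of $\vv$, which is solvable because $F\in X_s$. The second gives $p\in H^{s+1}$ up to a constant, and the fourth then gives $v\in H^{s+2}$. The constant is fixed by the condition $U\in X_0$. Thus $A^{-1}\in\mathcal L(X_s;X_{s+1})$, and by \eqref{diss} $-A$ generates a contraction semigroup.

The same argument with $\delta=0$ shows that
\begin{equation}\label{split}
A=A_0+D,\qquad A_0\text{ skew--adjoint and invertible},\quad D\in\mathcal L(X_0).
\end{equation}
Hence $S(t)$ extends to a group, with $\|S(-t)\|\le e^{\|D\|t}$ for $t\ge0$.

It remains to estimate $d$. The method is the Carleman approach of \cite{LR,FI}, see also \cite{Buf} for Ventcel conditions. We give a complete proof because of the undamped part of the membrane.

\subsection{Two estimates for the Helmholtz equation}
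Let $\Sigma\Subset\{\delta>0\}$ be a nonempty open subset of $\Gamma_1$. For $u\in H^2(\Omega)$ and $k\ge1$ set
$$g=\Delta u+k^2u,\qquad\mathcal O=\|u\|_{H^1(\Sigma)}+\|\partial_{\nn}u\|_{L^2(\Sigma)}.$$
In both lemmas we may assume that $u$ is real.

\begin{lem}\label{L41}
There are $C,\beta_0,\tau_0$ such that, for $\beta\ge\beta_0$ and $\tau\ge\max\{\tau_0,k\}$,
$$\beta\|u\|_{1,\Omega}^2+\|\partial_{\nn}u\|_\Gamma^2+\tau^2\|u\|_\Gamma^2\le C\|\nabla_\Gamma u\|_\Gamma^2+e^{C_\beta\tau}\big(\|g\|_\Omega^2+\mathcal O^2\big),$$
where only $C_\beta$ depends on $\beta$.
\end{lem}
\begin{proof}
Enlarge $\Omega$ by a small bump attached inside $\Sigma$, and apply (R3) with $O'$ in the bump. We get $\psi\ge0$ without critical points in $\overline\Omega$, such that $\psi=0$ and $\nabla\psi=-|\nabla\psi|\nn$ on $\Gamma\setminus\Sigma$. Set
$$\Xi=\tau(e^{\beta\psi}-1),\qquad q=\tau\beta^2e^{\beta\psi}|\nabla\psi|^2,\qquad Q=|\nabla\Xi|^2+k^2,\qquad w=e^\Xi u.$$
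With constants independent of $\beta\ge1$ and $\tau$,
\begin{gather*}
\Xi''=q\,\frac{\nabla\psi\otimes\nabla\psi}{|\nabla\psi|^2}+O(q/\beta),\qquad|\nabla\Xi|\ge c\tau\beta,\\
|\nabla q|\le C\beta q,\qquad c\tau\beta^2\le q\le|\nabla\Xi|^2/\tau.
\end{gather*}
The functions $P_1=\Delta w+Qw$ and $P_2=-2\nabla\Xi\cdot\nabla w-2qw$ have sum $e^\Xi g+(\Delta\Xi-2q)w$. Integration by parts gives
\begin{align*}
\int_\Omega P_1P_2={}&\int_\Omega\Big(2\Xi''(\nabla w,\nabla w)+(2q-\Delta\Xi)|\nabla w|^2+2w\nabla q\cdot\nabla w\Big)\\
&+\int_\Omega\big(\Div(Q\nabla\Xi)-2qQ\big)w^2\\
&+\int_\Gamma\Big(\partial_{\nn}\Xi\,(|\nabla w|^2-Qw^2)-2\partial_{\nn}w\,(\nabla\Xi\cdot\nabla w+qw)\Big).
\end{align*}
The coefficient of $w^2$ in $\Omega$ is $q(|\nabla\Xi|^2-k^2)+O(qQ/\beta)$. Hence, for $\beta_0$ and $\tau_0$ large, the integrals over $\Omega$ are at least
$$I=\tfrac12\int_\Omega q\big(|\nabla w|^2+|\nabla\Xi|^2w^2\big)\ge c\tau\beta^2\|u\|_{1,\Omega}^2.$$
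Moreover
$$\int_\Omega P_1P_2\le\tfrac12\|P_1+P_2\|_\Omega^2\le\|e^\Xi g\|_\Omega^2+CI/\tau,$$
and the last term can be absorbed.

On $\Gamma\setminus\Sigma$ put $b=\tau\beta|\nabla\psi|$. There $w=u$, $\partial_{\nn}w=\partial_{\nn}u-bu$ and $q=b^2/\tau$. For $\tau\ge2$ the boundary integrand is
\begin{multline*}
b\big((\partial_{\nn}w)^2+(b^2+k^2)u^2-|\nabla_\Gamma u|^2\big)-\frac{2b^2}\tau u\,\partial_{\nn}w\\
\ge\frac b6\big((\partial_{\nn}u)^2+b^2u^2\big)-b|\nabla_\Gamma u|^2.
\end{multline*}
All integrals over $\Sigma$ are bounded by $e^{C_\beta\tau}\mathcal O^2$. Dividing by $\tau\beta$ completes the proof.
\end{proof}

\begin{lem}\label{L42}
If $\partial_{\nn}u\in H^1(\Gamma)$, $k$ is large and $0<\theta\le1$, then
$$\|\nabla_\Gamma u\|_\Gamma\le C\Big(\frac k\theta\|u\|_\Gamma+\frac\theta k\|\partial_{\nn}u\|_{1,\Gamma}+\|u\|_{1,\Omega}+\|g\|_\Omega\Big).$$
\end{lem}
\begin{proof}
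Use boundary normal coordinates $(y,s)$, in which $\Delta=\partial_s^2+a^{il}\partial_{y_i}\partial_{y_l}$ up to first order terms. Let $\tilde u$ be $u$ multiplied by an element of a partition of unity that is independent of $s$ near $s=0$. Let $J$ be a mollifier in $y$ at scale $\theta/k$, and let $\zeta=(I-J)\tilde u$.

By Friedrichs' lemma, $[a^{il},J]\partial_{y_i}$ is bounded on $L^2$ uniformly in the scale. Hence $\|(\Delta+k^2)\zeta\|_\Omega\le C(\|g\|_\Omega+\|u\|_{1,\Omega})$. Multiplying by $\partial_s\zeta$ and integrating by parts in these coordinates, we obtain
$$\|\nabla_y\zeta\|_\Gamma^2\le C\big(\|\partial_s\zeta\|_\Gamma^2+k^2\|\zeta\|_\Gamma^2+\|u\|_{1,\Omega}^2+\|g\|_\Omega^2\big).$$
To conclude, note that
$$\|\partial_s\zeta\|_\Gamma\le C\frac\theta k\|\partial_{\nn}u\|_{1,\Gamma},\qquad k\|\zeta\|_\Gamma+\|\nabla_yJ\tilde u\|_\Gamma\le C\frac k\theta\|u\|_\Gamma.\qedhere$$
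\end{proof}

\subsection{The decay rate}
\begin{prop}\label{P43}
The operator $A$ has no spectrum on $i\R$. We have $M(\lambda)\le Ce^{C\lambda}$ and $d(t)\le C_*/\log(2+t)$. If $\Gamma_0=\emptyset$ and $\delta>0$ on $\Gamma$, then $M$ grows at most polynomially.
\end{prop}
\begin{proof}
Let $(i\lambda+A)U=F=(F_1,-\nabla F_2,F_3,F_4)$, with $\lambda\ne0$ and $\int_\Omega F_2=0$. Write $\vv=-\nabla u$, and fix the constant in $u$ so that $p=\rho_0(i\lambda u-F_2)$. With $k^2=\rho_0\lambda^2/B$ we have
\begin{gather}
\Delta u+k^2u=g:=-(F_1+i\lambda\rho_0F_2)/B,\qquad\partial_{\nn}u=z=i\lambda v-F_3,\notag\\
Lv=-(i\lambda\mu+\delta)z-i\lambda\rho_0u+\rho_0F_2+\mu F_4.\label{mem}
\end{gather}
If $F=0$, then \eqref{diss} and \eqref{mem} give $z=v=u=0$ on $\{\delta>0\}$. So the Cauchy data of $u$ vanish on $\Sigma$, and unique continuation yields $u=0$, hence $U=0$. Since $A^{-1}$ is compact, $i\R$ contains no spectrum.

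By conjugation it now suffices to consider large positive $\lambda$. We may assume that $\|U\|_0=1$ and $e:=\|F\|_0\le1$. Then $\|g\|_\Omega\le C\lambda e$ and $\|u\|_{1,\Omega}\le C$. By \S\ref{S41}, $\|u\|_{2,\Omega}\le C\lambda$. Multiplying \eqref{mem} by $\overline v$ and using $\lambda\|v\|_\Gamma\le\|z\|_\Gamma+Ce$, we get
\begin{equation}\label{z1}
\|v\|_{1,\Gamma}+\lambda^{-1}\|z\|_{1,\Gamma}\le C(\|z\|_\Gamma+\|u\|_\Gamma+e).
\end{equation}
The trace inequality gives $\|z\|_\Gamma^2\le C\|u\|_{1,\Omega}\|u\|_{2,\Omega}$. Consequently
\begin{equation}\label{one}
1=\|U\|_0\le C\lambda\big(\|u\|_{1,\Omega}^{1/2}+e\big).
\end{equation}

Let $\chi_0\in C_c^\infty(\{\delta>0\})$ equal $1$ on $\Sigma$. By \eqref{diss}, $z$ and $v$ are $O(e^{1/2})$ in $L^2$ on a neighbourhood of the support of $\chi_0$. Then \eqref{mem} gives $\|\chi_0u\|_{-2,\Gamma}\le Ce^{1/2}$. Interpolating with $\|u\|_{3/2,\Gamma}\le C\lambda$, we obtain
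\begin{equation}\label{obs}
\mathcal O\le C\lambda e^{1/14}.
\end{equation}

Lemma \ref{L42} and \eqref{z1} give
$$\|\nabla_\Gamma u\|_\Gamma\le C\big(\theta^{-1}\lambda\|u\|_\Gamma+\theta\|z\|_\Gamma+\|u\|_{1,\Omega}+\lambda e\big).$$
Insert this in Lemma \ref{L41}. Choose $\theta$ small, $\beta$ large, and $\tau$ equal to a large multiple of $\lambda$. The first three terms are then absorbed, and \eqref{obs} gives $\|u\|_{1,\Omega}\le\exp(C\lambda)\,e^{1/14}$. By \eqref{one}, $e\ge\exp(-C\lambda)$. This is the bound on $M$, and the bound on $d$ follows from (R1).

If $\Gamma_0=\emptyset$ and $\delta>0$, take $\Sigma=\Gamma$. Rellich's identity with the multiplier $x\cdot\nabla\overline u+\overline u$ gives
$$\|\nabla u\|_\Omega^2+k^2\|u\|_\Omega^2\le C\big(\|g\|_\Omega^2+k^2\mathcal O^2\big).$$
So $\|u\|_{1,\Omega}\le C\lambda^2e^{1/14}$, and \eqref{one} gives $e\ge c\lambda^{-56}$.
\end{proof}

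\section{The nonlinear model}\label{S5}
\subsection{The variational form}
We use the principle, due to Bateman and Luke \cite{Lu}, that the Lagrangian of a potential flow is its pressure. Consider the action $\int\!dt\int_{\Omega(t)}\Pi(h)$, with variations $\dot\phi$ of $\phi$ and $\psi$ of $v$ that are compactly supported in time. By Reynolds' formula its first variation is
$$-\int\!dt\,\Big(\int_{\Omega(t)}\big(\rho_t-\Div(\rho\nabla\phi)\big)\dot\phi+\int_{\partial\Omega(t)}\rho(\mathsf w+\nabla\phi\cdot\mathbf n)\dot\phi+\int_{\Gamma_1}j\,(\Pi(h)\circ\Phi)\,\psi\Big).$$
Add the action $\frac12\int\!dt\int_{\Gamma_1}(\mu v_t^2-vLv)$ of the membrane and the virtual work of $f-\delta v_t$. The resulting equations are exactly $\Flu$. We may vary $(u,v)$ instead of $(\phi,v)$, because the variation of $u$ is $\dot\phi\circ\Phi+(\nabla\phi\circ\Phi)\cdot\Theta\psi$, and this correspondence is bijective.

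Put $\xx=\Theta v$, $\mathbf G=I+\nabla\xx$, $\mathbf y=(u,\xx)$ and $\mathbf q=(\mathbf y_t,\nabla\mathbf y)$. On $\Omega$ the density of the fluid action is
\begin{multline*}
\det\mathbf G\ \Pi\big(u_t-\xx_t\cdot\mathbf G^{-T}\nabla u-\tfrac12|\mathbf G^{-T}\nabla u|^2\big)\\
=\rho_0u_t+\frac{\rho_0^2}{2B}u_t^2-\frac{\rho_0}2|\nabla u|^2+\rho_0(u_t\Div\xx-\xx_t\cdot\nabla u)+\ell(\mathbf q),
\end{multline*}
where $\ell$ is analytic near $0$ and $O(|\mathbf q|^3)$. Up to a time derivative, the fourth term has integral $-\rho_0\int_{\Gamma_1}u_tv$.

Let $\ell_0=(\mathsf a,\mathbf c)$ and $\ell_1=(\mathbf b,\mathbf D)$ be the derivatives of $\ell$ with respect to $(u_t,\xx_t)$ and $(\nabla u,\nabla\xx)$. For small $U$, problem $\Flu$ is therefore equivalent to
\begin{multline}\label{weak}
\int_\Omega\Big(\frac{\rho_0^2}Bu_{tt}\varphi+\rho_0\nabla u\cdot\nabla\varphi+\partial_t\ell_0\cdot\boldsymbol\varphi-\ell_1:\nabla\boldsymbol\varphi\Big)\\
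+\int_{\Gamma_1}\Big((\mu v_{tt}+Lv+\delta v_t+\rho_0u_t-f)\psi-\rho_0v_t\varphi\Big)=0
\end{multline}
for all $\varphi\in H^1(\Omega)$ and $\psi\in H^1(\Gamma_1)$, where $\boldsymbol\varphi=(\varphi,\Theta\psi)$.

\subsection{The main change of unknown}
For $U=(p,\vv,v,z)$, evaluate $\mathsf a,\mathbf b,\mathbf c,\mathbf D$ at $u_t=p/\rho_0$, $\nabla u=-\vv$, $\xx=\Theta v$, $\xx_t=\Theta z$, and set
$$K_0(U)=\Big(\frac B{\rho_0}\mathsf a,\,0,\,0,\,\frac1\mu\Theta^*\mathbf c\Big),\qquad K_1(U)=\Big(0,\,\frac1{\rho_0}\mathbb Q\mathbf b,\,-L^{-1}\Theta^\sharp\mathbf D,\,0\Big).$$
Let $F=(0,0,0,f/\mu)$. We claim that \eqref{weak} is equivalent to
\begin{equation}\label{first}
\partial_t\big(U+K_0(U)\big)+A\big(U+K_1(U)\big)=F,\qquad U+K_1(U)\in D(A).
\end{equation}
The test functions $\varphi$ give the first component and the boundary condition contained in $D(A)$. The test functions $\psi$ give the fourth component. The other two say that $z=v_t$ and $\rho_0\vv_t=-\nabla p$. The latter is equivalent to the existence of $u$ with $\rho_0u_t=p$ and $-\nabla u=\vv$. This proves the claim.

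\begin{lem}\label{L51}
The map $U\mapsto U+K_0(U)$ has a holomorphic inverse $\Psi$ near $0$ in $\HH_m$, with $\Psi(0)=0$ and $\Psi'(0)=I$. The map
$$\NN=\mathbb P\circ(K_1-K_0)\circ\Psi$$
satisfies {\rm(H2)} on $X_m$. If $V$ is a small real solution of $\Abs$ with $F=(0,0,0,f/\mu)$, then $U=\Psi(V)$ solves $\Flu$.
\end{lem}
\begin{proof}
The space $H^m(\Omega)$ is a Banach algebra, and it acts by multiplication on $H^s(\Omega)$ for $0\le s\le m$. The map $U\mapsto\mathbf q$ is bounded from $\HH_s$ to $H^s(\Omega)$, and $\ell_0,\ell_1$ are $O(|\mathbf q|^2)$. By \S\ref{S22}, $K_0$ and $K_1$ are thus holomorphic near $0$ in $\HH_m$, with
$$\|K_i'(U)H\|_s\le C\|U\|_m\|H\|_s,\qquad0\le s\le m.$$
The inverse function theorem gives $\Psi$. A Neumann series shows that $\Psi'=(I+K_0'\circ\Psi)^{-1}$ is bounded in every norm $\|\cdot\|_s$. Now (H2) follows from the chain rule. Finally $V+\NN(V)=\mathbb P(U+K_1(U))$ for $V\in X_m$, so $\Abs$ implies \eqref{first}.
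\end{proof}

All these maps preserve real functions, as does the recursion \eqref{rec}.

\begin{prop}[\bf Uniqueness]\label{P52}
Let two solutions of $\Flu$ with the same load start from rest. If one of them stays sufficiently small in $\HH_m$, then they coincide.
\end{prop}
\begin{proof}
By a continuation argument it suffices to work on a half--line on which both are small. Let $U$ and $\mathbf y$ denote the differences, and let $\mathbf q_1,\mathbf q_2$ correspond to the two solutions. The differences of $\ell_0$ and of $\ell_1$ are
$$H_{00}\mathbf y_t+H_{01}\nabla\mathbf y,\qquad H_{01}^T\mathbf y_t+H_{11}\nabla\mathbf y,$$
where the $H_{il}$ are the blocks of the symmetric matrix $H=\int_0^1\ell''(\theta\mathbf q_1+(1-\theta)\mathbf q_2)\,d\theta$. This matrix is small in $L^\infty$, so
$$E=\|U\|_0^2+\int_\Omega\big(H_{00}\mathbf y_t\cdot\mathbf y_t-H_{11}\nabla\mathbf y:\nabla\mathbf y\big)\asymp\|U\|_0^2.$$
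Test the difference of the identities \eqref{weak} with $\boldsymbol\varphi=\mathbf y_t$. The two terms containing $H_{01}$ and $\nabla\mathbf y_t$ cancel, and so do the boundary coupling terms. We obtain $E'\le C\|H_t\|_{L^\infty}E$. The factor $\|H_t\|_{L^\infty}$ is integrable at $-\infty$, and $E(-\infty)=0$. Gronwall's lemma gives $E=0$.
\end{proof}

\subsection{Main results for problem $\Flu$}
By \S\ref{S41}, Proposition \ref{P43} and Lemma \ref{L51}, assumptions (H1) and (H2) hold.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $\alpha=1/(4C_*)$ and $T=\exp(\eps^{-\alpha/\Lambda})$. Proposition \ref{P43} gives
$$2\Lambda\int_1^Td(t)\,\frac{dt}t\le2\Lambda C_*(\log\log T+C)=\frac12\log\frac1\eps+C\Lambda.$$
So, for small $\eps$, \eqref{law} holds for all complex amplitudes of modulus at most $2\eps$. Let $V$ be given by Theorem \ref{T4}--i). Then $U=\Psi(V)$ solves $\Flu$ and starts from rest, and it is unique by Proposition \ref{P52}.

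The function $U$ is bounded and holomorphic in the amplitude on that disc, uniformly for $t\le T$. Hence its Taylor series converges uniformly at $\eps$. The remainder estimates follow from those for $V$ and Taylor's formula for $\Psi$. Since $\Psi'(0)=I$, the first term is $U_1=V_1$, which solves $\Eul$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The first part follows from Theorem \ref{T4}--ii), Lemma \ref{L51} and Proposition \ref{P52}, because $\Psi(V)=V+O(\|V\|_m^2)$. By (R1), $\mathsf T(\lambda)\le CM_{\log}(C\lambda)$ for large $\lambda$. By Fubini's theorem,
$$\int_1^\infty\frac{\log\mathsf T(\lambda)}{\lambda^2}\,d\lambda=\int_1^\infty\min\{1,2d(t)\}\,\frac{dt}t.$$
Thus \eqref{bruno} implies \eqref{dini}. The last assertion follows from Proposition \ref{P43}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
{\bf Step 1. Density of the modes.} By \eqref{split}, $iA^{-1}=iA_0^{-1}(I-DA^{-1})$. The self--adjoint operator $iA_0^{-1}$ maps $X_0$ into $X_1$, so it belongs to a Schatten class of finite order. By (R2), the root vectors of $A$ span a dense subspace $Z$ of $X_0$. This subspace lies in $X_m$ and is invariant under conjugation.

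\noindent{\bf Step 2. A formal solution.} Let $Y\in Z$ be real and nonzero, and let $V_1(t)=S(t)Y$. This is a finite sum of terms $t^ie^{-st}Y_{i,s}$, and $\re s>0$ by \eqref{diss} and Proposition \ref{P43}. Fix $\gamma>0$ and $\Lambda\ge1$ such that $\re s>\gamma$ and $|s|<\Lambda$ for all these exponents.

Let $\mathcal E_n$ be the space of $X_m$--valued exponential polynomials whose exponents are sums of $n$ of these numbers $s$. On $\mathcal E_n$ the norm
$$\|V\|_{\mathcal E_n}=\sup_{t\ge0}e^{n\gamma t}[V]_{n\Lambda}(t)$$
is finite. We solve \eqref{rec} for $n\ge2$, with $F_n=0$ and $V_n\in\mathcal E_n$. Inductively $N_n\in\mathcal E_n$, and $W_n=V_n+N_n$ must satisfy $W_n'+AW_n=N_n'$.

For each exponent $s$, this amounts to $Q'+(A-s)Q=Q_0$, with $Q_0$ a given polynomial. Split the equation by the Riesz projection of $A$ at $s$, which has finite rank and may be zero. On the kernel of the projection $A-s$ is invertible, and on its range $A-s$ is nilpotent. In both cases there is a polynomial solution. Taking real parts, we obtain a real $V_n\in\mathcal E_n$.

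\noindent{\bf Step 3. Convergence.} If $n\gamma\ge2\|D\|$, then $S(-\xi)W_n(t+\xi)\to0$ as $\xi\to+\infty$. Hence
$$W_n(t)=-\int_0^\infty S(-\xi)N_n'(t+\xi)\,d\xi.$$
The derivative costs a factor $n\Lambda$, while the integral gains a factor $2/(n\gamma)$. By \eqref{ell}, $\|V_n\|_{\mathcal E_n}\le C\|N_n\|_{\mathcal E_n}$, with $C$ independent of $n$.

Put $\alpha_n=\|V_n\|_{\mathcal E_n}$. We use \eqref{prod} and enlarge $C$ to cover the finitely many remaining $n$, which is possible because $\alpha_1>0$. This gives
$$\alpha_n\le\sum_{k=2}^nC^k\sum_{n_1+\dots+n_k=n}\alpha_{n_1}\cdots\alpha_{n_k},\qquad n\ge2.$$
So $\sum\alpha_n\eps^n$ is majorized by the analytic solution of $y=\alpha_1\eps+C^2y^2/(1-Cy)$ that vanishes at $\eps=0$. For $\eps\le\eps_Y$, Lemma \ref{L51} shows that $U^{\eps,Y}=\Psi(\sum\eps^nV_n)$ solves $\Flu$ on $[0,\infty)$. Moreover
$$\|U^{\eps,Y}(t)-\eps S(t)Y\|_m\le C_Y\eps^2e^{-2\gamma t}.$$

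\noindent{\bf Step 4. Conclusion.} Choose real nonzero $Y_i\in Z$ converging to $U_0$ in $X_0$. Let $i=i(\eps)$ tend to infinity so slowly that $\eps\le\eps_{Y_i}$ and $C_{Y_i}\eps\to0$. Since $S(t)$ is a contraction, $U^\eps=U^{\eps,Y_i}$ satisfies
$$\sup_{t\ge0}\|\eps^{-1}U^\eps(t)-S(t)U_0\|_0\le CC_{Y_i}\eps+\|Y_i-U_0\|_0\longrightarrow0.\qedhere$$
\end{proof}

\end{document}
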